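\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}
\def\Pp{\mathcal{P}}
\def\Qp{\mathcal{Q}}
\def\Cp{\mathcal{C}}
\def\Sp{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Very ample segmental fibrations -- a proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laso\'n and Micha\l ek proved that a lattice segmental fibration over a unimodular polytope is very ample. We derive their theorem directly from the definition of very ampleness, by one rounding step and one inequality. The argument bounds the degrees of the holes, and the bound is sharp. It also locates the holes, which shortens the computation of the Hilbert basis and the gap vectors in their examples.
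\end{abstract}

\maketitle

\section{Introduction}

This note concerns sums of lattice points of a convex lattice polytope $\Pp$. Let $\Cp$ be the semigroup of all lattice points in the real cone over $\{1\}\times\Pp$. The zeroth coordinate of a point is its \emph{degree}, and the minimal generating set of $\Cp$ is the \emph{Hilbert basis}. Let $\Sp\subset\Cp$ consist of the sums of points of degree one, the empty sum included. Elements of $\Cp\setminus\Sp$ are called \emph{holes}, and the numbers $\gamma(\Pp)_j$ of holes of degree $j$ form the \emph{gap vector}.

The polytope is \emph{normal} if it has no holes. It is \emph{very ample} if it has no holes of large degree, that is, if for all large $j$ each lattice point of $j\Pp$ splits into $j$ lattice points of $\Pp$. By the \emph{vertex criterion} \cite[Proposition 2.1]{BDGM}, this happens exactly when, for each vertex $v$, the lattice points of $\Pp-v$ generate the semigroup of lattice points in $\R_{\geq0}(\Pp-v)$. Necessity is immediate, since each point of this cone lies in $j(\Pp-v)$ for all large $j$. Sufficiency requires an argument.

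Very ample polytopes that are far from normal can be obtained by placing lattice segments over the vertices of a unit square, see Bruns and Gubeladze \cite[Exercise 2.24]{BG} and Beck, Delgado, Gubeladze and Micha\l ek \cite[Section 3]{BDGM}. Laso\'n and Micha\l ek \cite[Theorem 3]{LM} showed that the result is still very ample when the square is replaced by any unimodular polytope, and settled several open questions with the examples so obtained. Recently Hofscheier, Kurylenko and Nill \cite{HKN} used this theorem to exhibit a very ample polytope with a non-unimodal $h^*$-vector.

The only earlier proof of the general theorem known to us is the one in \cite{LM}. It subdivides the base according to the lower or upper boundary of $\Pp$, refines the subdivision to a triangulation, lifts the star of a vertex to a subdivision of the vertex cone into smooth cones, and concludes by the harder direction of the vertex criterion. It gives no bound on the degrees of the holes. For bounds valid for arbitrary very ample polytopes see \cite{Tr}.

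In Section \ref{Section2} we give a proof without these four steps. We write a hole as a real combination of the segments and round the coefficients in two ways. The hole is then trapped between two intervals whose lengths are at least its degree, while their left ends are a bounded distance apart. This bounds the degree (Theorem \ref{Main}). In Section \ref{Section3} we read off the Hilbert basis and the gap vectors found in \cite{LM}, and see that the bound is attained. In Section \ref{Section4} we recall the counterexamples that follow.

Both tools of the proof have been used before. The rounding step, which we prove in full, is the classical integrality argument of Hoffman and Kruskal \cite{HK} and of Veinott and Dantzig \cite{VD}. Baum and Trotter \cite{BT} applied it to integer decomposition, see also \cite[Chapter 19]{Sch}. The intervals occur in \cite{LM}, in the computation of the gap vectors of two particular families. Our observation is that the two together prove the general theorem.

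\section{Constructions}\label{Section2}

\subsection{Very ampleness of segmental fibrations}

We use the definition from \cite{LM}, with the vertical coordinate written last. Throughout, $0\in\N$.

\begin{definition}\label{Fibration}
Let $\Pp\subset\R^d\times\R$ be a lattice polytope, let $\Qp$ be its projection to $\R^d$, and let $q_1,\dots,q_n$ be the lattice points of $\Qp$. We call $\Pp$ a \emph{lattice segmental fibration} over $\Qp$ if its fibre over each $q_i$ is $\{q_i\}\times[l_i,u_i]$ for some integers $l_i<u_i$.
\end{definition}

Let $A$ be the matrix with columns $(1,q_i)$. The polytope $\Qp$ is \emph{unimodular} if all lattice simplices in it are unimodular. (In \cite{LM} this is required of the simplices of all triangulations. It is the same condition, as any simplex occurs in a triangulation: place its vertices first.) In terms of $A$ it reads:
\begin{itemize}
\item[(U)] if a real combination of linearly independent columns of $A$ is an integer vector, then its coefficients are integers.
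\end{itemize}

For $y\in\R^n_{\geq0}$ put $|y|:=\sum y_i$, which is the zeroth coordinate of $Ay$, and
$$I(y):=\sum y_i[l_i,u_i]=[l\cdot y,\ u\cdot y].$$
All lattice points of $\Pp$, in particular its vertices, lie on the $n$ fibres, and a sum of sets of consecutive integers is again such a set. Therefore, for a lattice point $(z,t)\in\Z^{d+1}\times\Z$,
\begin{align}
(z,t)\in\Cp&\iff z=Ay\text{ and }t\in I(y)\text{ for some }y\in\R_{\geq0}^n,\label{Real}\\
(z,t)\in\Sp&\iff z=Ay\text{ and }t\in I(y)\text{ for some }y\in\N^n.\label{Integer}
\end{align}

\begin{theorem}\label{Main}
Every lattice segmental fibration $\Pp$ over a unimodular polytope is very ample. More precisely, each hole has degree at most $|l_1|+\dots+|l_n|-2$.
\end{theorem}

\begin{proof}
Let $(z,t)$ be a hole of degree $j$, and take $y$ as in \eqref{Real}. It belongs to the polytope
$$R:=\{x\in\R^n:\ Ax=z,\ \lfloor y_i\rfloor\leq x_i\leq\lceil y_i\rceil\text{ for all }i\}.$$
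At a vertex $x$ of $R$ the columns with $x_i\notin\Z$ are linearly independent, since along a dependence $x$ could move both ways within $R$. Their contribution to $Ax=z$ is an integer vector, so by (U) there are no such columns. Thus all vertices of $R$ lie in $\N^n$.

Choose a vertex $\mu$ minimizing $l\cdot x$ and a vertex $\nu$ maximizing $u\cdot x$. Then $l\cdot\mu\leq l\cdot y\leq t\leq u\cdot y\leq u\cdot\nu$. By \eqref{Integer}, neither $I(\mu)$ nor $I(\nu)$ contains $t$, so
\begin{equation}\label{Between}
u\cdot\mu<t<l\cdot\nu.
\end{equation}
These three numbers are integers. Since $u_i-l_i\geq1$ and $|\nu_i-\mu_i|\leq1$, we get
\[
j=|\mu|\leq u\cdot\mu-l\cdot\mu\leq l\cdot(\nu-\mu)-2\leq|l_1|+\dots+|l_n|-2.\qedhere
\]
\end{proof}

\subsection{Holes of segmental fibrations}

For the examples we record what \eqref{Between} says about the position of the holes. Put $F(z):=\{y\in\N^n:Ay=z\}$.

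\begin{corollary}\label{Holes}
For $\Pp$ as in Theorem \ref{Main}, a lattice point $(z,t)$ is a hole if and only if $t$ lies between two of the intervals $I(y)$, $y\in F(z)$, and belongs to none of them.
\end{corollary}

\begin{proof}
A hole has these properties by \eqref{Between} and \eqref{Integer}. Conversely, such a point lies in $\Cp$ by convexity, and not in $\Sp$ by \eqref{Integer}.
\end{proof}

\section{Examples}\label{Section3}

The polytopes and the three theorems of this section are due to Laso\'n and Micha\l ek. For $k=2$, Theorem \ref{Gap1} goes back to \cite[Section 3]{BDGM}.

The \emph{edge polytope} of a graph on the vertices $1,\dots,d$ is the convex hull of the points $e_p+e_q\in\R^d$, where $pq$ runs over the edges. These points are its vertices and its only lattice points. So the columns of $A$ are indexed by the edges, and a fibration is specified by choosing a segment $[l_e,u_e]$ for each edge $e$ and taking the convex hull. We write $\mathbf 1:=(1,\dots,1)\in\Z^d$ and identify sets of edges with their indicator vectors.

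We need only the cycle $C_{2k}$, $k\geq2$, and the complete graph $K_4$. Their edge polytopes are known to be unimodular \cite[Example 3.6]{OHH}, and (U) is quickly checked. Suppose that $y$ is supported on independent columns and $Ay$ is integral, and let $H$ be the set of edges $e$ with $y_e\notin\Z$. No vertex meets exactly one edge of $H$. Also $H$ contains no even cycle, as the columns of an even cycle have alternating sum zero. Hence $H$ is empty or is a triangle $pqr$ in $K_4$. The latter is impossible, since it gives $y_{pq}\equiv(Ay)_0-(Ay)_r\equiv0$ modulo $\Z$.

\subsection{Definition of $\Pp_{k,a}$}

For $a\in\N$ let $\Pp_{k,a}$ be the fibration over the edge polytope of $C_{2k}$ with the segment $[a,a+1]$ over one edge and $[0,1]$ over each of the others.

\begin{lemma}\label{List}
The holes of $\Pp_{k,a}$ of degree $j$ are the points
$$(Aw,\ l\cdot w)+(k,\mathbf 1,s),\qquad w\in\N^{2k},\quad|w|=j-k,\quad s\in\Z,\quad j<s<a,$$
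and each of them is listed once.
\end{lemma}

\begin{proof}
Let $m_0,m_1$ be the two perfect matchings, numbered so that $l\cdot m_0=0$ and $l\cdot m_1=a$. Then $Am_0=Am_1=(k,\mathbf 1)$. A vector in $\ker A$ takes opposite values on adjacent edges, so $\ker A$ is spanned by $m_1-m_0$. Hence a non-empty set $F(z)$ is an arithmetic progression with difference $m_1-m_0$, and its intervals are successive translates by $a$. The matchings are disjoint, so the pairs of consecutive terms, over all $z$ of degree $j$, are exactly the pairs $w+m_0$, $w+m_1$ with $w\in\N^{2k}$ and $|w|=j-k$. Their intervals are $l\cdot w+[0,j]$ and $l\cdot w+[a,a+j]$. Now apply Corollary \ref{Holes}.
\end{proof}

\subsection{Hilbert basis of $\Pp_{k,a}$}

\begin{theorem}[{\cite[Theorem 9]{LM}}]\label{Hilbert}
The Hilbert basis of $\Pp_{k,a}$ consists of the points of degree one and the points $(k,\mathbf 1,s)$ with $k<s<a$.
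\end{theorem}

\begin{proof}
By Lemma \ref{List} the latter points are the holes of degree $k$, and every hole is the sum of one of them and an element of $\Sp$. They are irreducible, because there are no holes of lower degree.
\end{proof}

\subsection{Gap vector of $\Pp_{k,a}$}

\begin{theorem}[{\cite[Theorem 12]{LM}}]\label{Gap1}
We have
$$\gamma(\Pp_{k,a})_j=(a-j-1)\binom{j+k-1}{2k-1}\qquad\text{for }k\leq j\leq a-2,$$
and all other entries vanish.
\end{theorem}

\begin{proof}
The two factors count the choices of $s$ and $w$ in Lemma \ref{List}. Outside the given range there is no $s$ or no $w$.
\end{proof}

For $\Pp_{k,a}$ the bound of Theorem \ref{Main} equals $a-2$. It is therefore attained whenever $a\geq k+2$.

\subsection{Definition of $\Qp_{a,b}$}

For positive integers $a,b$ let $\Qp_{a,b}$ be the fibration over the edge polytope of $K_4$, an octahedron, with the segment $[0,1]$ over the edges $12$, $13$, $23$ and the segments
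$$[0,b],\qquad[b+4a+2,\ 2b+4a+2],\qquad[2b+11a+4,\ 3b+11a+4]$$
over $14$, $24$, $34$ respectively.

\begin{lemma}[{cf.\ \cite[Lemma 15]{LM}}]\label{Facets}
The facets of $\Qp_{a,b}$ are normal.
\end{lemma}

\begin{proof}
The summands of a point in the cone over a facet lie in that cone, so it suffices to show that the cone contains no hole $(z,t)$. By Corollary \ref{Holes}, a hole lies strictly between two points of $\Cp$ on a vertical line. The facet would thus be vertical, and would lie over a triangle of the octahedron. But then $F(z)$ has at most one element, contrary to the same corollary.
\end{proof}

\subsection{Gap vector of $\Qp_{a,b}$}

\begin{theorem}[{\cite[Theorem 16]{LM}}]\label{Gap2}
If $b>7a$, then for every $i\geq0$
$$\gamma(\Qp_{a,b})_{i+2}=\binom{i+2}{2}\bigl(\max\{4a-i,0\}+\max\{7a-i,0\}\bigr).$$
\end{theorem}

\begin{proof}
For $p=1,2,3$ let $m_p$ be the perfect matching containing the edge $p4$. The intervals $I(m_1)$, $I(m_2)$, $I(m_3)$ are
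$$[0,b+1],\qquad[b+4a+2,\ 2b+4a+3],\qquad[2b+11a+4,\ 3b+11a+5].$$
They are separated by $g_1=4a$ and $g_2=7a$ integers. Thus for $w\in\N^6$ and $p=1,2$ the number of integers strictly between $I(w+m_p)$ and $I(w+m_{p+1})$ is
\begin{equation}\label{Count}
\max\{g_p-(u-l)\cdot w,\ 0\}.
\end{equation}

As $A$ has rank $4$, its kernel consists of the vectors $\sum c_pm_p$ with $\sum c_p=0$. The matchings are disjoint, so any two elements of $F(z)$ are joined by a chain of moves $w+m_p\leftrightarrow w+m_{p+1}$ with $w\in\N^6$. For a hole $(z,t)$, Corollary \ref{Holes} gives such a chain leading from an interval below $t$ to an interval above $t$, and some move jumps over $t$. Hence every hole is counted in \eqref{Count} for some $w$ and $p$.

If $w$ uses an edge at the vertex $4$, then $(u-l)\cdot w\geq b>g_p$ and \eqref{Count} is zero. Otherwise $w$ is supported on the triangle $123$, and $(u-l)\cdot w=|w|$. In this case $z=Aw+(2,\mathbf 1)$ determines $w$, and the description of the kernel gives $F(z)=\{w+m_1,w+m_2,w+m_3\}$. So the integers counted in \eqref{Count} all give holes, of degree $|w|+2$, and no hole is counted twice. There are $\binom{i+2}{2}$ such vectors $w$ with $|w|=i$.
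\end{proof}

\section{Applications}\label{Section4}

We recall how the negative answers in \cite[Section 4]{LM} follow. The sources of the questions are listed in \cite[Question 1]{LM}. All polytopes $\Pp_{k,a}$ and $\Qp_{a,b}$ are very ample by Theorem \ref{Main}. By Theorems \ref{Hilbert} and \ref{Gap1}, the polytope $\Pp_{k,k+2}$ has a single hole, which is irreducible and has degree $k$. Hence $s\Pp_{k,k+2}$ is non-normal exactly when $s$ divides $k$ and $s<k$.

\begin{enumerate}
\item Doubling a very ample polytope need not make it normal: take $\Pp_{4,6}$.

\item A gap vector may have internal zeros. Indeed, $\Pp_{k,k+2}\times\Pp_{k',k'+2}$ has holes precisely in the degrees in which one of the factors does, namely $k$ and $k'$.

\item A very ample polytope with normal facets may have a non-unimodal gap vector. By Lemma \ref{Facets} and Theorem \ref{Gap2} one can take $\Qp_{2,15}$, which has $288$, $270$ and $275$ holes in degrees $9$, $10$ and $11$.

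\item The sum of two normal polytopes may be non-normal, even when both are dilations of one polytope. For $\Pp=\Pp_{25,27}$ this happens with $2\Pp+3\Pp=5\Pp$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BT} S. Baum, L. E. Trotter, Jr., \emph{Integer rounding and polyhedral decomposition for totally unimodular systems}, in: Optimization and Operations Research, Lecture Notes in Econom. and Math. Systems 157, Springer, 1978, 15--23.

\bibitem{BDGM} M. Beck, J. Delgado, J. Gubeladze, M. Micha\l ek, \emph{Very ample and Koszul segmental fibrations}, J. Algebraic Combin. 42 (2015), 165--182; arXiv:1307.7422.

\bibitem{BG} W. Bruns, J. Gubeladze, \emph{Polytopes, Rings, and K-Theory}, Springer, 2009.

\bibitem{HK} A. J. Hoffman, J. B. Kruskal, \emph{Integral boundary points of convex polyhedra}, in: Linear Inequalities and Related Systems, Ann. of Math. Stud. 38, Princeton Univ. Press, 1956, 223--246.

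\bibitem{HKN} J. Hofscheier, V. Kurylenko, B. Nill, \emph{A very ample lattice polytope with a non-unimodal $h^*$-vector}, arXiv:2608.21507.

\bibitem{LM} M. Laso\'n, M. Micha\l ek, \emph{Non-normal very ample polytopes -- constructions and examples}, Exp. Math. 26 (2017), 130--137; arXiv:1406.4070.

\bibitem{OHH} H. Ohsugi, J. Herzog, T. Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. 37 (2000), 745--757.

\bibitem{Sch} A. Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Tr} B. L. Tran, \emph{On $k$-normality and regularity of normal toric varieties}, arXiv:1708.04340.

\bibitem{VD} A. F. Veinott, Jr., G. B. Dantzig, \emph{Integral extreme points}, SIAM Rev. 10 (1968), 371--372.

\end{thebibliography}

\end{document}
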